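# A short proof of the motion theorem for primitive coherent configurations of rank 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kivva proved that a primitive coherent configuration of rank 4 is a Johnson or Hamming scheme unless every non-identity automorphism moves a constant fraction of the vertices. We give a short, self-contained proof. It uses only counting and one elementary rank argument, with no eigenvalue estimates and no classification theorems.

## 1. Introduction

The *motion* of a finite structure on $n$ vertices is the least number of vertices moved by a non-identity automorphism, or $n$ if there is no such automorphism.

**Theorem 1** (Kivva [9, 11]). *There is an absolute constant $\gamma>0$ such that every primitive coherent configuration of rank $4$ on $n$ vertices has motion at least $\gamma n$, or is a Johnson scheme or a Hamming scheme.*

### Previous proofs

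Babai [2] proved the analogue for rank 3. Kivva's proofs of Theorem 1 use Babai's theorem, the expander mixing lemma, perturbation bounds for roots of polynomials, Metsch's clique theorem, the classification of edge-regular and co-edge-regular graphs with least eigenvalue $-2$, and an argument of Sun and Wilmes. The longest part is a nested case analysis of the schemes whose constituents all have diameter 2.

For the distance-regular case, [9] uses the classification results of Bang [5] and Bang and Koolen [6] on geometric graphs with least eigenvalue $-3$. The later version [11] instead relies on the spectral characterizations of Johnson and Hamming graphs in [10]. Pyber and Skresanov [14] used edge expansion to simplify the reduction to geometric graphs, and obtained the bound $\Omega(n/d^6)$ for distance-regular graphs of diameter $d\ge3$ other than Johnson, Hamming and crown graphs. Their proof still needs the characterizations in [10], and does not treat the other configurations of rank 4.

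### What is new

The contribution of this paper is a proof of Theorem 1 that invokes none of these results. There are three main simplifications.

* The configurations that do not come from distance-regular graphs are excluded by two inclusion–exclusion counts and one divisibility argument (Section 3). This replaces the spectral analysis, the case analysis, the rank-3 theorem and the eigenvalue $-2$ classification.
* Distance-regular graphs with $\mu=1$ are excluded by counting the cliques that the automorphism moves (Section 4).
* The Johnson and Hamming graphs are reconstructed directly as systems of triples (Section 5).

Section 6, which is not needed for Theorem 1, recovers the two other main theorems of [9].

The three lemmas of Section 2 are variants of known tools, and we prove them in full. Lemma 2 is a local form of the path-counting argument of Babai and Szegedy [3], which Pyber and Skresanov [14] applied to the support of an automorphism. Lemma 3 is a form of Babai's distinguishing-number argument [1]. Lemma 4 combines the claw-and-clique method [7, 13, 4] with a standard argument on Delsarte cliques [8]. The parameters $\psi,\tau$ and the inequality $\psi\le\tau$ in Section 4 are standard for geometric graphs; see [12]. Section 5 is in the spirit of Bose and Laskar [7] and of the quads of Shult and Yanushka [15].

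## 2. Notation and three lemmas

A *homogeneous coherent configuration* of rank $r$ on an $n$-set $V$ is a surjective colouring $\chi:V\times V\to\{0,\dots,r-1\}$ with these properties:

* $\chi(x,y)=0$ if and only if $x=y$;
* the colour $i=\chi(x,y)$ determines $i^*=\chi(y,x)$;
* the number $p_{ij}^t$ of vertices $y$ with $\chi(x,y)=i$ and $\chi(y,z)=j$ depends only on $i$, $j$ and $t=\chi(x,z)$.

Automorphisms are the permutations of $V$ that preserve $\chi$. For $i\ne0$, the pairs of colour $i$ form the *constituent* digraph $X_i$, which is undirected if $i=i^*$. Write $N_i(x)=\{y:\chi(x,y)=i\}$. All in-degrees and out-degrees of $X_i$ equal the same number $k_i$. Double counting gives $k_tp_{ij}^t\le k_ik_j$. If all constituents are undirected, then $k_tp_{ij}^t$ is symmetric in $i,j,t$.

The configuration is *primitive* if every constituent is strongly connected. The number of walks of a given length from $x$ to $y$ in $X_i$ depends only on $\chi(x,y)$. Hence so does the distance, and a connected constituent has diameter at most $r-1$.

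A connected graph is *distance-regular* if its distance function is a coherent configuration. We then use the usual notation
$$k=k_1,\qquad \lambda=p_{11}^1,\qquad \mu=p_{11}^2,\qquad b_i=p_{1,i+1}^i,\qquad c_i=p_{1,i-1}^i.$$
If the diameter is $d$, then $b_i>0$ and $k_ib_i=k_{i+1}c_{i+1}$ for $i<d$, and $c_i\ge\mu$ for $2\le i\le d$.

The Johnson graph $J(v,3)$ has as vertices the 3-subsets of a $v$-set, adjacent when they share two elements. The Hamming graph $H(3,q)$ has as vertices the words of length 3 over $q$ letters, adjacent when they agree in two places. Their distance colourings are the Johnson and Hamming schemes of rank 4.

**Standing convention.** If Theorem 1 fails, there is a sequence of counterexamples whose motion is $o(n)$. So throughout we consider a sequence of homogeneous coherent configurations of fixed rank, each with an automorphism $\sigma\ne1$ whose support $S=\{x:\sigma x\ne x\}$ satisfies
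$$|S|=o(n).$$
Asymptotic notation refers to this sequence. We pass to subsequences and discard finitely many terms without comment.

For $x\in S$, let $f_i(x)$ be the fraction of $N_i(x)$ that is fixed by $\sigma$. Let $h_i$ be the average of $f_i$ over $S$.

**Lemma 2.** *For nonzero colours $i,j,t$:*

1. *$h_i\ge1-|S|/k_i$ and $h_{i^*}=h_i$;*
2. *if $p_{ij}^t>0$, then $h_t\le h_i+h_j$;*
3. *if $\chi(x,\sigma x)=t$, then $f_i(x)\le p_{ii^*}^t/k_i$.*

*Proof.* (1) The inequality is immediate. The equality holds because as many arcs of $X_i$ enter $S$ as leave it.

(2) A uniformly random arc of $X_i$ leaves $S$ with probability $h_i|S|/n$. Choose uniformly a triple $(x,y,z)$ with $\chi(x,y)=i$, $\chi(y,z)=j$ and $\chi(x,z)=t$. By coherence, each of these three arcs is uniform in its colour. If $(x,z)$ leaves $S$, then so does $(x,y)$ or $(y,z)$.

(3) Every fixed vertex of $N_i(x)$ also lies in $N_i(\sigma x)$. ∎

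**Lemma 3.** *If the configuration is primitive, then each $k_i$ is $o(n)$ or $n-o(n)$.*

*Proof.* The quantity $\delta(x,y)=|N_i(x)\triangle N_i(y)|$ depends only on $\chi(x,y)$ and satisfies the triangle inequality. For $u\in S$ we have $\delta(u,\sigma u)\le|S|$. The constituent containing $(u,\sigma u)$ has diameter at most $r-1$, so $\delta(x,y)\le(r-1)|S|=o(n)$ for all $x,y$.

On the other hand, $\sum_y|N_i(x)\cap N_i(y)|=k_i^2$. So the average of $\delta(x,y)$ over $y$ is $2k_i(1-k_i/n)$. ∎

**Lemma 4.** *Let $X=X_1$ be an undirected, connected, non-complete constituent. Put $k=k_1$ and $\lambda=p_{11}^1$, and let $\mu$ be the largest number of common neighbours of two distinct non-adjacent vertices. Suppose that $k=O(\lambda)$ and $\mu=o(k)$. Then $X$ has a $\sigma$-invariant family of cliques, called* lines, *with the following properties.*

1. *Every edge lies in exactly one line. Every vertex lies on exactly $m$ lines, where $2\le m=k/\lambda+o(1)$.*
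2. *Every line has $s+1$ vertices, where $s=k/m\to\infty$. The least eigenvalue of $X$ is $-m$.*
3. *If $\chi$ is the distance function of $X$, there is an integer $\psi\ge1$ such that every vertex outside a line has $0$ or $\psi$ neighbours on it.*

*Proof.* (1) Since $\mu\ge1$, we have $k\to\infty$. If the neighbourhood of a vertex contains an independent set of size $t$, then inclusion–exclusion gives
$$k\ge t\lambda-\binom t2\mu .$$
This fails for any fixed $t>\limsup k/\lambda$. So $t$ is bounded, and hence $t\le k/\lambda+o(1)$. If the independent set is maximal in the neighbourhood, then also $k\le t(\lambda+1)$. Thus all maximal independent sets in all neighbourhoods have the same size $m=k/\lambda+o(1)$. Also $m\ge2$, because $X$ is connected and not complete.

Define a line to be a maximal clique with at least $\lambda-m\mu$ vertices. Given an edge $xy$, take an independent set $\{y,y_2,\dots,y_m\}$ of neighbours of $x$. At least $\lambda-m\mu$ common neighbours of $x$ and $y$ are adjacent to none of $y_2,\dots,y_m$. They form a clique, since two non-adjacent ones would give an independent set of size $m+1$. Hence $xy$ lies in a line.

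The union of two distinct lines contains a non-adjacent pair, so the lines share at most $\mu$ vertices. Their union therefore has at least $(2-o(1))\lambda$ vertices. If they shared an edge, the union would have at most $\lambda+2$ vertices. So every edge lies in a unique line. The lines through a vertex partition its neighbourhood into parts of size $(1+o(1))\lambda$, so there are exactly $m$ of them.

(2) Let $A$ be the adjacency matrix and $B$ the vertex–line incidence matrix. Then $BB^{\mathsf T}=A+mI$. There are at most $nm/(\lambda-m\mu)<n$ lines, so this positive semidefinite matrix is singular. Thus $-m$ is the least eigenvalue of $A$.

The orthogonal projection $E$ onto its eigenspace satisfies $EB=0$. Since $E$ is a polynomial in $A$, its entries have the form $E_{xy}=e_{\chi(x,y)}$, with $e_0=\operatorname{tr}(E)/n>0$. For a vertex $x$ on a line $L$, the $(x,L)$ entry of $EB=0$ reads
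$$e_0+(|L|-1)e_1=0.$$
Hence $e_1\neq0$ and all lines have the same size.

(3) If $x\notin L$ has $\psi\ge1$ neighbours on $L$, the same entry reads $\psi e_1+(s+1-\psi)e_2=0$. As $e_1\ne0$, this forces $e_1\ne e_2$, and so determines $\psi$. ∎

## 3. Reduction to distance-regular graphs

**Proposition 5.** *If the configuration is primitive of rank $4$, then some constituent is an undirected graph of diameter $3$.*

*Proof.* By Lemma 3 we may number the colours so that $k_1,k_2=o(n)$ and $k_3=n-o(n)$. Then $3^*=3$. Lemma 2(1) and the bound $k_3p_{ij}^3\le k_ik_j$ give
$$h_3=1-o(1),\qquad p_{ij}^3=o(k_i)\quad\text{for } i,j\in\{1,2\}.\tag{3.1}$$
We must exclude two cases.

**Case 1: $1^*=2$.** Here $k_1=k_2$ and $h_1=h_2$. Counting the transitive triangles of $X_1$ by each of their three arcs shows that $p_{11}^1=p_{12}^1=p_{21}^1$. Call this number $a$. Every edge of the undirected graph $\Gamma=X_1\cup X_2$ then lies in at least $3a$ triangles.

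Since $\Gamma$ is connected and not complete, it has a path $y,x,z$ with $\chi(y,z)=3$. Of the $2k_1$ neighbours of $x$, at least $3a$ are adjacent to $y$, at least $3a$ are adjacent to $z$, and only $o(k_1)$ are adjacent to both. So $a\le(\frac13+o(1))k_1$.

Two distinct vertices have either $a$ or $p_{12}^3$ common out-neighbours in $X_1$. Hence $h_1\le\frac13+o(1)$ by Lemma 2(3). Applying Lemma 2(2) to the path $y,x,z$ gives $h_3\le\frac23+o(1)$, contrary to (3.1).

**Case 2: all constituents are undirected of diameter $2$.** Now $p_{11}^3$, $p_{22}^3$ and $p_{11}^2$ are positive. By Lemma 2(2), both $h_1$ and $h_2$ are at least $\frac12-o(1)$. So some $u\in S$ has $f_1(u)+f_2(u)\ge1-o(1)$. By Lemma 2(3) and (3.1), $\chi(u,\sigma u)\ne3$. Exchanging colours 1 and 2 if necessary, assume that $\chi(u,\sigma u)=1$. Then
$$\frac{p_{11}^1}{k_1}+\frac{p_{22}^1}{k_2}\ge1-o(1).\tag{3.2}$$

Take a path $y,x,z$ in $X_1$ with $\chi(y,z)=3$, and let $i\in\{1,2\}$. The sets
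$$N_i(x)\cap N_i(y)\qquad\text{and}\qquad N_i(x)\cap\bigl(N_1(z)\cup N_2(z)\bigr)$$
have sizes $p_{ii}^1$ and $p_{ii}^1+p_{12}^1$. They share at most $p_{i1}^3+p_{i2}^3=o(k_i)$ vertices. Therefore
$$\frac{2p_{ii}^1+p_{12}^1}{k_i}\le1+o(1)\qquad(i=1,2).\tag{3.3}$$
Comparing (3.2) with (3.3), we obtain
$$p_{ii}^1=(\tfrac12+o(1))k_i,\qquad p_{12}^1=o(k_i)\qquad(i=1,2).$$
Consequently
$$p_{11}^2=\frac{k_1p_{12}^1}{k_2}=o(k_1),\qquad p_{12}^2=\frac{k_1p_{22}^1}{k_2}=(\tfrac12+o(1))k_1.$$
So Lemma 4 applies to $X_1$, with $m=2$ and $k_1=2s$.

Fix a vertex $v$ and put $T=N_2(v)$. In $X_1$, a vertex outside $T$ has $0$, $p_{12}^1$ or $p_{12}^3$ neighbours in $T$, and these numbers are all $o(s)$. So each line either lies in $T$ or meets $T$ in $o(s)$ vertices. A vertex of $T$ has $p_{12}^2=(1+o(1))s$ neighbours in $T$, so exactly one of its two lines lies in $T$.

Thus $T$ is partitioned into lines, and $s+1$ divides $k_2$. Since
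$$k_2\,p_{11}^2=2s\,p_{12}^1$$
and $\gcd(s,s+1)=1$, it follows that $s+1$ divides $2p_{12}^1$. But $p_{12}^1=o(s)$, so $p_{12}^1=0$. Hence $p_{11}^2=0$, a contradiction. ∎

## 4. Lines in a distance-regular graph

Primitivity is not assumed in Propositions 6 and 7.

**Proposition 6.** *Let the configuration come from a distance-regular graph $X$ of fixed diameter $d\ge3$ with $k=o(n)$. Then Lemma 4 applies to $X$, and $h_1\le1/m+o(1)$. Moreover, $\mu=\tau\psi$ for an integer $\tau$ with*
$$\max(2,\psi)\le\tau<m\le d.$$

*Proof.* We have $k_{i+1}\le k_ik/\mu$ for $i\ge1$, so $n\le1+dk(k/\mu)^{d-1}$. Thus $\mu=o(k)$.

Some $k_j$ is at least $(n-1)/d$. For this $j$, Lemma 2 gives
$$1-o(1)\le h_j\le d\,h_1\le d\,\frac{\max(\lambda,\mu)}{k}.\tag{4.1}$$
Hence $\lambda\ge(1/d-o(1))k$. So Lemma 4 applies, $m\le d$, and $h_1\le\lambda/k=1/m+o(1)$.

Let $x,y$ be at distance 2. Their common neighbours lie on exactly $\tau=\mu/\psi$ of the lines through $y$. Some line through $x$ contains $\psi$ of these common neighbours, and they lie on distinct lines through $y$. Thus $\psi\le\tau$. Also, $y$ has a neighbour at distance 3 from $x$, and the line joining it to $y$ contains no neighbour of $x$. Thus $\tau<m$.

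It remains to exclude $\tau=1$. In that case $\mu=\psi=1$, so every triangle lies in a line. Call a line $L$ *moved* if $\sigma L\ne L$. A moved line contains at most one fixed vertex, so there are at most $m|S|/s$ moved lines.

Let $S'$ be the set of vertices of $S$ with at least two fixed neighbours, and let $x\in S'$. These neighbours are also adjacent to $\sigma x$. Since $\mu=1$, the vertices $x$ and $\sigma x$ are adjacent. The line joining them contains the fixed neighbours of $x$, so it is not moved. Choose another line $M_x$ through $x$. It misses $\sigma x$, so it is moved.

Suppose that $M_x=M_y$ for distinct $x,y\in S'$. Both $\sigma x$ and $\sigma y$ lie outside this line. Since $\psi=1$, the vertex $\sigma x$ is not adjacent to $y$. Yet $\sigma x$ and $y$ have the two common neighbours $x$ and $\sigma y$, contrary to $\mu=1$.

So the lines $M_x$ are distinct, and $|S'|\le m|S|/s$. This gives $h_1\le m/s+1/k=o(1)$, contradicting (4.1). ∎

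## 5. Recognizing the Johnson and Hamming graphs

**Proposition 7.** *If $d=3$ in Proposition 6, then $X\cong J(s+3,3)$ or $X\cong H(3,s+1)$.*

*Proof.* Proposition 6 gives
$$m=3,\qquad \psi\in\{1,2\},\qquad \mu=2\psi.$$
Also $1-|S|/k_2\le h_2\le2h_1\le\frac23+o(1)$, so $k_2=o(n)$. Hence $k_3=n-o(n)$ and
$$c_3=k_2b_2/k_3=o(s).\tag{5.1}$$

Let $G=K_{s+2}$ if $\psi=2$, and let $G=K_{s+1,s+1}$ if $\psi=1$. A *plane* is a set of lines, no three concurrent, whose intersection graph is isomorphic to $G$. Since $G$ has valency $s+1$, a vertex on one line of a plane lies on exactly two of its lines.

**Claim.** *Two intersecting lines lie in a unique plane, and two distinct planes share at most one line.*

Let $L$ and $M$ be distinct lines through a vertex $x$.

*Proof of the claim for $\psi=2$.* Each $y\in L\setminus\{x\}$ has exactly one neighbour $y'\in M\setminus\{x\}$, and conversely. So exactly $s$ lines, namely the lines $yy'$, meet both $L$ and $M$ away from $x$.

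Take two of them, $yy'$ and $zz'$. The vertices $y$ and $z'$ are non-adjacent. Their four common neighbours are $x$, $z$, $y'$ and one more vertex $w$. The second neighbour of $z'$ on the line $yy'$ is not on $L$, so it is $w$. Likewise, the second neighbour of $y$ on $zz'$ is not on $M$, so it is $w$.

Thus these $s$ lines meet pairwise, outside $L\cup M$. No three are concurrent, because a vertex outside $L$ has at most two neighbours on $L$. Together with $L$ and $M$ they form a plane, and no other plane can contain $L$ and $M$. Any two lines of a plane meet, so the second assertion follows.

*Proof of the claim for $\psi=1$.* Vertices $y\in L\setminus\{x\}$ and $z\in M\setminus\{x\}$ are non-adjacent. Let $w(y,z)$ be their common neighbour other than $x$. It is not adjacent to $x$, since every triangle lies in a line. Its only common neighbours with $x$ are $y$ and $z$. So the $s^2$ vertices $w(y,z)$ are distinct and lie outside $L\cup M$.

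Fix $y$. One of the two lines through $y$ other than $L$, say $M_y$, contains at least $s/2$ of the vertices $w(y,\cdot)$. Suppose that it misses some $w(y,z)$. Then the other two lines through $y$ contain the neighbours $x$ and $w(y,z)$ of $z$. So a neighbour $v$ of $y$ at distance 3 from $z$ must lie on $M_y$. All the vertices $w(y,\cdot)$ are within distance 2 of $z$, and at least $s/2$ of them are adjacent to $v$. Thus $c_3\ge s/2$, contrary to (5.1).

Hence $M_y$ consists of $y$ and the $s$ vertices $w(y,\cdot)$. Symmetrically, $z$ and the vertices $w(\cdot,z)$ form a line $L_z$. The lines $L$, $M$, $M_y$ and $L_z$, over all $y$ and $z$, form a plane. In any plane containing $L$ and $M$, the second lines through $y$ and $z$ must meet in $w(y,z)$. This proves uniqueness.

Finally, suppose that two planes share disjoint lines $L$ and $L'$. Both planes then contain the line joining a given vertex of $L$ to its unique neighbour on $L'$. So they share two intersecting lines and coincide. The claim is proved.

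**Vertices as triples.** For a vertex $x$, let $\hat x$ be the set of planes that have a line through $x$. There is one such plane for each pair of the three lines through $x$, so $|\hat x|=3$. Similarly, each line lies in exactly two planes, and by the claim this pair of planes determines the line. The three pairs in $\hat x$ correspond to the three lines through $x$. It follows that $x\mapsto\hat x$ is injective, and that
$$x\text{ is adjacent to }y\iff|\hat x\cap\hat y|=2.$$

Put $\mathcal F=\{\hat x:x\in V\}$. The *link* of a plane $a$ is the graph formed by the pairs $\{b,c\}$ with $\{a,b,c\}\in\mathcal F$. Sending each line of $a$ to the other plane containing it shows that the link is isomorphic to $G$.

Suppose that $G=K_{s+2}$. Let $U$ consist of a plane $a$ and the vertices of its link, so that $|U|=s+3$. The link of each $b\in U$ contains every element of $U\setminus\{b\}$, so it is the complete graph on that set. Thus $\mathcal F$ contains all triples from $U$, and $X$ contains $J(s+3,3)$.

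Suppose that $G=K_{s+1,s+1}$. Fix $\{a,b,c\}\in\mathcal F$. Let $A$, $B$, $C$ be the sets of planes that complete $\{b,c\}$, $\{a,c\}$, $\{a,b\}$, respectively, to a member of $\mathcal F$. The links of $a$, $b$, $c$ have bipartitions $(B,C)$, $(A,C)$, $(A,B)$. So $A$, $B$, $C$ are disjoint sets of size $s+1$. In the link of any $a'\in A$, the plane $b$ is adjacent to all of $C$, and $c$ is adjacent to all of $B$. That link is therefore the complete bipartite graph on $(B,C)$. Thus $\mathcal F$ contains every transversal of $A,B,C$, and $X$ contains $H(3,s+1)$.

In both cases the subgraph found has valency $3s=k$. Since $X$ is connected, this subgraph is all of $X$. ∎

**Proof of Theorem 1.** Suppose the theorem is false. Take a sequence of primitive configurations of rank 4, none of them a Johnson or Hamming scheme, with $|S|=o(n)$.

By Proposition 5, some constituent $X$ is undirected of diameter 3. Distance in $X$ is a function of colour, and there are four distances and four colours. So the colours are the distance classes, and $X$ is distance-regular. Vertices at distance 3 have disjoint neighbourhoods, so $k<n/2$. Lemma 3 then gives $k=o(n)$. By Proposition 7 the configuration is a Johnson or Hamming scheme, a contradiction. ∎

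## 6. The companion theorems

The same propositions give the two theorems of [9] on distance-regular graphs. Stronger results are known [10, 14], with longer proofs.

A distance-regular graph with least eigenvalue $-m$ is *geometric* if its edges can be partitioned into cliques of size $1+k/m$. A *crown graph* is $K_{v,v}$ minus a perfect matching; it is called a cocktail-party graph in [9].

**Theorem 8.** *For each $d\ge3$ there is $\gamma_d>0$ such that the following holds for every distance-regular graph $X$ of diameter $d$ with motion less than $\gamma_dn$.*

1. *If $X$ is primitive, then it is geometric with least eigenvalue at least $-d$.*
2. *If $d=3$, then $X$ is a Johnson, Hamming or crown graph.*

*Proof.* Again take a sequence of counterexamples with $|S|=o(n)$.

(1) Since $k<n/2$, Lemma 3 gives $k=o(n)$. Now apply Proposition 6 and Lemma 4.

(2) By Proposition 7 we may assume that $n=O(k)$. Let $\delta_t=|N_1(x)\triangle N_1(y)|$ for $x,y$ at distance $t$. Then $2k=\delta_3\le3\delta_1$. For $x\in S$, the neighbourhoods of $x$ and $\sigma x$ differ in at most $|S|=o(k)$ vertices. Hence $\delta_2=o(k)$, that is, $\mu=k-o(k)$. By the triangle inequality, being at distance 0 or 2 is an equivalence relation.

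Let $x_0x_1x_2x_3$ be a geodesic, and suppose that $y$ is adjacent to $x_0$ and $x_1$. Then $y$ is within distance 2 of $x_2$ but is not equivalent to it, so $y$ is adjacent to $x_2$. Repeating the argument makes $y$ adjacent to $x_3$, which is impossible. So $\lambda=0$. The ends of every walk of length 2 are therefore equivalent, and $X$ is bipartite.

The parts have size $v=n/2$, and $\mu(v-1)=k(k-1)$. So the distance-3 graph $X'$, which is the bipartite complement of $X$, has valency $k'=v-k=o(n)$. If $k'=1$, then $X$ is a crown graph. Otherwise, any two vertices in the same part have
$$v-2k+\mu=\frac{k'(k'-1)}{v-1}>0$$
common neighbours in $X'$. Then $X'$ is a bipartite distance-regular graph of diameter 3 with automorphism $\sigma$. This contradicts Proposition 7, because the graphs found there contain triangles. ∎
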